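\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\begin{document}

\title[Wermer's embedding theorem]{Wermer's embedding theorem for logmodular operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a logmodular or Dirichlet subalgebra of a unital $C^*$-algebra, and let $\Phi$ be a character of $\A$ onto a von Neumann subalgebra $\D$. We prove that the Gleason part of $\Phi$ is a one-to-one holomorphic image of the open unit ball of a direct summand of the center of $\D$. Its members arise from $\Phi$ through the Poisson kernels of a single operator, which belongs to $\A$ when $\A$ is a finite subdiagonal algebra. This solves the embedding problem for the noncommutative Gleason parts of Blecher and Labuschagne. We also determine the finite-dimensional quotients of $\A$ and deduce that every contractive finite-dimensional representation of $\A$ is completely contractive. This answers a question of Paulsen and Raghupathi in finite dimensions.
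\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wermer}, Wermer showed that each Gleason part of a Dirichlet function algebra is a point or an analytic disc. Hoffman \cite{Hoffman} extended this to logmodular function algebras. Both classes have noncommutative versions. Let $\B$ be a unital $C^*$-algebra and let $\A\subseteq\B$ be a norm closed subalgebra containing $I$. Consider the following conditions:

(i) $\A+\A^*$ is norm dense in $\B$;

(ii) $\{a^*a: a,a^{-1}\in\A\}$ is norm dense in the positive cone of $\B$.

The algebra is called Dirichlet in case (i) and logmodular in case (ii). Both conditions pass to $\A^*$; for (ii), take inverses. By Arveson's factorization theorem \cite[Theorem 4.2.1]{arv1} and Exel's maximality theorem \cite{Exel}, every $\sigma$-weakly closed finite subdiagonal algebra is logmodular.

Let $\D\subseteq\A$ be a $C^*$-subalgebra containing $I$ which is $*$-isomorphic to a von Neumann algebra. For example, $\D$ may be $\mathbb CI$ or the diagonal of a subdiagonal algebra. Following Blecher and Labuschagne \cite{BL2}, a $\D$-character is a completely contractive homomorphism $\Phi:\A\to\D$ which fixes $\D$. Its Gleason part is
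\[
G(\Phi)=\{\Psi:\Psi\text{ is a $\D$-character and }\|\Psi-\Phi\|<2\}.
\]
The embedding problem is whether every nontrivial part carries an analytic structure and an analogue of Wermer's embedding function. Sufficient conditions for the existence of such a function were given in \cite{BL2}.

A related question concerns matrix-valued points of $\A$. Paulsen and Raghupathi \cite{PR} asked whether contractive representations of logmodular algebras are completely contractive. Generalizing a theorem of Foia\c{s} and Suciu \cite{FS}, they proved that $2$-contractive representations extend to positive maps on $\B$. Juschenko \cite{Ju} obtained a positive answer for $\B=M_n$ by showing that $\A$ is then block triangular.

Our starting point is a recent example of Ji \cite{Ji}. It is a subdiagonal algebra with diagonal $\mathbb CI$ in a $\mathrm{II}_1$ factor, and the trace remains multiplicative on it after being weighted by the Poisson kernel of a suitable unitary. We take from it the idea of keeping the algebra fixed and studying the densities which preserve multiplicativity.

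In Section 2 we show that these densities are always Poisson kernels, which solves the embedding problem. The use of a reproducing kernel there goes back to \cite{Wermer,Hoffman}. In Section 3 we study the densities attached to a finite-dimensional representation, and answer the question of Paulsen and Raghupathi for all such representations, with $\B$ arbitrary. We do not settle their question for general infinite-dimensional representations.

\section{An embedding theorem}

From now on $\A$ is logmodular or Dirichlet, homomorphisms are unital, and $[S]$ is the closed linear span of $S$. We use Arveson's extension theorem and his Radon--Nikodym theorem \cite[Theorems 1.2.3 and 1.4.2]{arv2}. The latter concerns a minimal Stinespring dilation $J^*\pi(\cdot)J$. It says that the completely positive maps completely dominated by a multiple of this map are the maps $J^*h\pi(\cdot)J$ with $h\in\pi(\B)'_+$, and that $h$ is unique.

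We begin with two general facts. Let $\rho:\A\to\mathcal B(\Hh)$ be a bounded homomorphism, and let $\Theta:\B\to\mathcal B(\Hh)$ be completely positive with
\begin{equation}\label{f1}
\Theta(a)=\Theta(I)\rho(a),\qquad a\in\A.
\end{equation}
Write $\Theta=J^*\pi(\cdot)J$, where $\pi$ is a $*$-representation on $\K$, and put
\[
\K_0=[\pi(a)J\xi-J\rho(a)\xi:a\in\A,\ \xi\in\Hh],
\qquad \Ll=[\pi(\A)^*J\Hh].
\]
Then $\K_0$ is $\pi(\A)$-invariant and $J^*\K_0=0$, so $\K_0\perp\Ll$. The first fact is that
\begin{equation}\label{f2}
\pi(\B)J\Hh\subseteq\K_0\oplus\Ll.
\end{equation}
This is clear in the Dirichlet case. In the logmodular case, let $a$ be invertible in $\A$ with $a^*a=I+w$ and $\|w\|<1/2$. For $\xi\in\Hh$ we have $\pi(a^{-1})J\rho(a)\xi=J\xi+\kappa$ with $\kappa\in\K_0$, and
\[
\pi(I+w)(J\xi+\kappa)=\pi(a)^*J\rho(a)\xi\in\Ll.
\]
Pairing with $\kappa$ gives $\|\kappa\|\le2\|w\|\|J\xi\|$. Pairing with a unit vector $\zeta\perp\K_0\oplus\Ll$ then gives
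\[
|\langle\pi(w)J\xi,\zeta\rangle|\le2\|w\|^2\|J\xi\|.
\]
By density this holds for all self-adjoint $w\in\B$ with $\|w\|<1/2$. Replacing $w$ by $tw$ and letting $t\to0$ proves (\ref{f2}).

The second fact is that
\begin{equation}\label{f3}
\text{$\Theta$ is the only completely positive extension of $\Theta|_\A$.}
\end{equation}
For logmodular algebras this is essentially due to Blecher and Labuschagne \cite{BL1}. Given two extensions $J_i^*\pi_i(\cdot)J_i$, apply (\ref{f2}) to $\pi=\pi_1\oplus\pi_2$ and $J\xi=(J_1\xi,J_2\xi)$. The vectors $(J_1\eta,-J_2\eta)$ are orthogonal to $\pi(\A+\A^*)J\Hh$, hence to $\pi(\B)J\Hh$. Thus the extensions agree.

Now fix a $\D$-character $\Phi$, and put $\A_0=\A\cap\ker\Phi$. Realize $\D$ as a von Neumann algebra on $\Hh$, with center $\Z$. Each $\D$-character has a unique completely positive extension to $\B$, which we denote by the same letter. By uniqueness, the extension is unchanged under conjugation by unitaries of $\D'$. It is therefore a conditional expectation onto $\D$.

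Let $\Phi=J^*\pi(\cdot)J$ be the minimal dilation, on $\K$, and put $\K_+=[\pi(\A)J\Hh]$. Then $\pi(d)J=Jd$ for $d\in\D$, and
\begin{equation}\label{f4}
\K=\K_0\oplus\Ll,\qquad \K_+=J\Hh\oplus\K_0,\qquad
\K_0=[\pi(\A_0)\K_+].
\end{equation}
By \cite[Theorem 1.3.1]{arv2}, there is a normal $*$-homomorphism $\theta:\D'\to\pi(\B)'$ with $\theta(d')J=Jd'$. It is faithful, and the subspaces in (\ref{f4}) reduce it. Set
\[
\mathcal Y=(\pi(\B)\cup\theta(\D'))'.
\]
We identify $\Z$ with $\theta(\Z)$, which lies in the center of $\mathcal Y$. Note that $J^*\mathcal YJ\subseteq\Z$.

Let $\Psi\in G(\Phi)$. We first show that $s=\|\Psi|_{\A_0}\|<1$. Otherwise there are contractions $b_n\in\A_0$ with $\|\Psi(b_n)\|\to1$. Replacing $b_n$ by $\Psi(b_n)^*b_n$, we may assume $\Psi(b_n)\ge0$. The contractions $(b_n-t)(I-tb_n)^{-1}$ then give $\|\Psi-\Phi\|\ge1+t$ for all $0<t<1$, a contradiction.

Put $C=(1+s)/(1-s)$. If $a\in\A$, $\operatorname{Re}a\ge0$ and $\Phi(a)=I$, then $(a-I)(a+I)^{-1}$ is a contraction in $\A_0$, so $\|\Psi(a)\|\le C$. For arbitrary $a\in\A$ with $\operatorname{Re}a\ge0$, apply this to
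\[
d^{-1/2}(a+\varepsilon I-i\operatorname{Im}\Phi(a))d^{-1/2},
\qquad d=\operatorname{Re}\Phi(a)+\varepsilon I.
\]
It follows that $C\Phi-\Psi$ is positive on $\A+\A^*$.

Let $\omega$ be a state of $\D$. Extend $\omega\circ(C\Phi-\Psi)$ from $\A+\A^*$ to a positive functional $\mu$ on $\B$. The state $C^{-1}(\mu+\omega\circ\Psi)$ agrees with $\omega\circ\Phi$ on $\A$. Compress its GNS representation to the cyclic subspace generated by $\D$. This gives a completely positive extension of $\pi_\omega\circ\Phi|_\A$, so by (\ref{f3}) the state equals $\omega\circ\Phi$ on $\B$. Hence $C\Phi-\Psi$ is positive on $\B$. Since it is a $\D$-bimodule map into $\D$,
\begin{equation}\label{f5}
C\Phi-\Psi\text{ is completely positive}.
\end{equation}
Thus $\Psi=J^*h\pi(\cdot)J$ for some $h\in\pi(\B)'_+$.

Next we compute $h$. By (\ref{f5}) and the Schwarz inequality, $\pi(a)J\xi\mapsto\Psi(a)\xi$ defines a bounded operator on $\K_+$. Let $k:\Hh\to\K_+$ be its adjoint. Then
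\begin{equation}\label{f6}
k^*J=I,\qquad k^*\pi(a)\zeta=\Psi(a)k^*\zeta,
\qquad a\in\A,\ \zeta\in\K_+.
\end{equation}
Since $k$ intertwines the actions of $\D$ and of $\D'$, we have $c=k^*k\in\Z$, and $c\ge I$. By (\ref{f3}) and (\ref{f6}), $k^*\pi(\cdot)k=c\Psi$ on $\B$. Hence, by (\ref{f5}), the formula $y\pi(x)J\xi=\pi(x)k\xi$ defines an operator $y\in\mathcal Y$ with $y^*y=ch$. It leaves $\K_+$ invariant, and
\begin{equation}\label{f7}
J^*y\pi(a)J=\Phi(a),\qquad J^*y^*\pi(a)J=\Psi(a),
\qquad a\in\A.
\end{equation}
So the self-adjoint operator $h-y-y^*+I$ maps $J\Hh$ into the orthogonal complement of $\pi(\A+\A^*)J\Hh$. By (\ref{f4}) and minimality, it is zero.

By (\ref{f7}), $y^*J$ has range in $\Ll$ and $(y^*J)^*\pi(a^*)J=\Psi(a^*)$ for $a\in\A$. Thus $y^*J$ is the operator $k$ belonging to the algebra $\A^*$. The argument above gives $c'\in\Z$ with $c'\ge I$ and $yy^*=c'h$. For every nonzero projection $q\in\Z$ we have $\|qch\|=\|qy\|^2=\|qc'h\|$ and $qh\ne0$. This forces $c=c'$. Hence
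\begin{equation}\label{f8}
h=y+y^*-I,\qquad y^*y=yy^*=ch.
\end{equation}
It follows that $|I-c^{-1}y|^2=I-c^{-1}$, which has norm less than one. Therefore $y$ is invertible and $y^{-1}\K_+\subseteq\K_+$. Put $v=I-y^{-1}$ and $r=(I-c^{-1})^{1/2}$. Equations (\ref{f7}) and (\ref{f8}) give
\begin{equation}\label{f9}
v\K_+\subseteq\K_0,\qquad v^*v=vv^*=r^2,\qquad \|r\|<1.
\end{equation}

Call $U\in\mathcal Y$ a shift with support $q$ if $q$ is a projection in $\Z$ and
\[
U^*U=UU^*=q,\qquad U\K_+=q\K_0.
\]
We claim that the partial isometry $U$ in the polar decomposition $v=Ur$ is a shift, with $q$ the support of $r$. By (\ref{f9}), $U\K_+$ is a closed subspace of $q\K_0$. Let $\zeta\in q\K_0\ominus U\K_+$. Then
\[
y^*\zeta-\zeta=\sum_{n\ge1}v^{*n}\zeta\perp\K_+.
\]
In particular $k^*\zeta=J^*y^*\zeta=0$. By (\ref{f6}), $J^*\pi(a)y^*\zeta=k^*\pi(a)\zeta=0$ for all $a\in\A$. Hence $y^*\zeta\in\Ll^\perp=\K_0$, and so $y^*\zeta=\zeta$. This means that $v^*\zeta=0$, so $\zeta=0$, as claimed.

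Let $V$ be the sum of a maximal family of shifts with nonzero orthogonal supports. It is a shift, say with support $p$, and it does not depend on $\Psi$. Since $(I-p)U$ is a shift, maximality gives $q\le p$. The operator $u=V^*U$ is unitary on $q\K$ and maps $q\K_+$ onto itself. By (\ref{f4}), it also maps $q\K_0$ and $qJ\Hh$ onto themselves. Thus $uJ=Jz$ with $z=J^*uJ\in\Z$, and $u=z$ by minimality. Consequently,
\begin{equation}\label{f10}
v=\lambda^*V\quad\text{for some }\lambda\in\Z p\text{ with }\|\lambda\|<1.
\end{equation}

For arbitrary $\lambda\in\Z p$ with $\|\lambda\|<1$, define the Poisson kernel
\begin{equation}\label{f11}
\begin{split}
H_\lambda&=(I-\lambda^*\lambda)(I-\lambda V^*)^{-1}(I-\lambda^*V)^{-1}\\
&=(I-\lambda V^*)^{-1}+(I-\lambda^*V)^{-1}-I,
\end{split}
\end{equation}
and set $\Phi_\lambda=J^*H_\lambda\pi(\cdot)J$. By (\ref{f8}) and (\ref{f10}), every member of $G(\Phi)$ has this form.

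Conversely, each $\Phi_\lambda$ is a completely positive map into $\D$ which fixes $\D$. Since $V\K_+\subseteq\K_0$,
\begin{equation}\label{f12}
\Phi_\lambda(a)=k_\lambda^*\pi(a)J
=\sum_{n\ge0}\lambda^nJ^*V^{*n}\pi(a)J,\qquad a\in\A,
\end{equation}
where $k_\lambda=(I-\lambda^*V)^{-1}J$. The compression of $I-\lambda V^*$ to $\K_+$ is invertible. It fixes $J\Hh$ and maps $\K_0$ onto the $\pi(\A)$-invariant subspace $\mathcal N=(I-\lambda V^*)\K_0$. Hence $\K_+=J\Hh+\mathcal N$. Also $k_\lambda^*J=I$ and $k_\lambda^*\mathcal N=0$. It follows that $\pi(b)J\xi-J\Phi_\lambda(b)\xi\in\mathcal N$ for $b\in\A$. Applying $k_\lambda^*\pi(a)$ gives
\[
\Phi_\lambda(ab)=\Phi_\lambda(a)\Phi_\lambda(b),\qquad a,b\in\A.
\]
Moreover, $H_\lambda\ge\delta I$ with $\delta=(1-\|\lambda\|)/(1+\|\lambda\|)$. So $\|\Phi_\lambda-\Phi\|\le2(1-\delta)$ and $\Phi_\lambda\in G(\Phi)$. Finally, $\Phi_\lambda|_\A$ determines $k_\lambda$ by (\ref{f12}), and $J^*V^*k_\lambda=\lambda^*$. Thus $\lambda\mapsto\Phi_\lambda$ is injective.

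Suppose now that $\A$ is a finite subdiagonal algebra of $\mathcal M$, with diagonal $\D$, expectation $\Phi$ and faithful normal tracial state $\tau=\tau\circ\Phi$. By \cite[Corollary 2.2.4]{arv1} and \cite{Exel},
\begin{equation}\label{f13}
\A=\{x\in\mathcal M:\tau(xb)=0\text{ for all }b\in\A_0\}.
\end{equation}
Take $\Hh=L^2(\D)$, so that $\K=L^2(\mathcal M)$ and $\mathcal M\cap\K_+=\A$. Then $V$ is right multiplication by some $Z\in\D'\cap\mathcal M$, and $Z=V1\in\A_0$. For $a\in\A_0$ we have $aZ^*=V^*a\in\A$. Hence $\tau(Z^*ab)=\tau(a\,bZ^*)=0$ for $a,b\in\A_0$, and $Z^*a\in\A$ by (\ref{f13}). Therefore
\begin{equation}\label{f14}
Z^*Z=ZZ^*=p,\qquad \A_0p=\A Z,\qquad p\A_0=Z\A.
\end{equation}
Conversely, if $Z\in\A_0\cap\D'$ satisfies (\ref{f14}) for some projection in $\Z$, then right multiplication by $Z$ is a shift. We have proved the following.

\begin{theorem}\label{t1}
Let $\A$ be logmodular or Dirichlet, and let $\Phi$ be a $\D$-character. There is a projection $p\in\Z$ such that the Poisson kernels {\rm(\ref{f11})} give a bijection $\lambda\mapsto\Phi_\lambda$ from the open unit ball of $\Z p$ onto $G(\Phi)$. For each $a\in\A$, the map $\lambda\mapsto\Phi_\lambda(a)$ is holomorphic.

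If $\A$ is a finite subdiagonal algebra with respect to $\Phi$, then $p$ is the largest projection in $\Z$ for which some $Z\in\A_0\cap\D'$ satisfies {\rm(\ref{f14})}. With $Z$ as constructed above, $\Phi_\lambda(Z)=\lambda$ and
\[
\Phi_\lambda(x)=\Phi\big(x(I-\lambda^*\lambda)|I-\lambda^*Z|^{-2}\big),
\qquad x\in\mathcal M.
\]
\end{theorem}

Theorem \ref{t1} solves the embedding problem. For $\D=\mathbb CI$, every part is a point or an analytic disc. For a finite subdiagonal algebra with this diagonal, the part is a disc exactly when $\A_0=Z\A=\A Z$ for a unitary $Z$, as in the example of \cite{Ji}.

\section{Finite-dimensional representations}

Fix a bounded homomorphism $\rho:\A\to\mathcal B(\Hh)$ with $0<\dim\Hh<\infty$. We regard $\Hh^m$ as a left $\A$-module. A positive semidefinite Hermitian form $Q$ on a left $\A$-module is called admissible if
\begin{equation}\label{g1}
\sum_sQ\Big(\sum_ta_{st}\xi_t\Big)\le\|[a_{st}]\|^2\sum_tQ(\xi_t)
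\end{equation}
for all square matrices $[a_{st}]$ over $\A$ and all vectors $\xi_t$. Admissibility passes to sums, to pullbacks under module maps, and to quotient forms.

Let $\C_m$ be the cone of admissible forms on $\Hh^m$, viewed as operators. By the extension theorem, applied modulo $\ker Q$, we have $Q\in\C_1$ exactly when $a\mapsto Q\rho(a)$ has a completely positive extension to $\B$. Since $\rho$ is completely bounded, $\C_1$ contains an invertible form by Paulsen's similarity theorem \cite[Theorem 9.1]{Paulsen}. Every relative interior point of $\C_1$ is therefore invertible. We take one such point as the inner product of $\Hh$, so that it becomes $I$.

We first show that the cones determine the quotient norms, as in the duality approach to Pick interpolation \cite{CLW}. Let $X\in M_k(\mathcal B(\Hh))$. We claim that $X$ lies in the closure of $\rho_k(\operatorname{Ball}M_k(\A))$ if and only if
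\begin{equation}\label{g2}
\sum_sQ\Big(\sum_tX_{st}\xi_t\Big)\le\sum_tQ(\xi_t),
\qquad m\ge1,\ Q\in\C_m,\ \xi_t\in\Hh^m.
\end{equation}
Necessity is clear. Assume (\ref{g2}), and let $\ell$ be a linear functional of modulus at most one on $\rho_k(\operatorname{Ball}M_k(\A))$. For some $m$, write $\ell(Y)=\sum\langle Y_{st}\xi_t,\zeta_s\rangle$ with $\xi_t,\zeta_s\in\Hh^m$. By the Hahn--Banach theorem, there are a $*$-representation $\pi$ of $\B$ and vectors $x_t,y_s$ such that
\[
\langle a\xi_t,\zeta_s\rangle=\langle\pi(a)x_t,y_s\rangle,
\qquad \sum\|x_t\|^2\le1,\quad\sum\|y_s\|^2\le1.
\]
For $N>0$, the quotient form
\[
Q(\eta)=\inf_{a_1,\dots,a_k\in\A}
\Big(\Big\|\sum_t\pi(a_t)x_t\Big\|^2+N\Big\|\eta-\sum_ta_t\xi_t\Big\|^2\Big)
\]
belongs to $\C_m$. It satisfies $Q(\xi_t)\le\|x_t\|^2$ and
\[
|\langle\eta,\zeta_s\rangle|^2\le(\|y_s\|^2+N^{-1}\|\zeta_s\|^2)Q(\eta).
\]
Using (\ref{g2}) and letting $N\to\infty$, we get $|\ell(X)|\le1$. This proves the claim. The argument applies to any unital operator algebra for which $I$ is admissible.

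Next we describe the cones by densities. Let $J^*\pi(\cdot)J$ be the minimal dilation of the completely positive extension of $\rho$. Let $\W$ be the von Neumann algebra of operators in $\pi(\B)'$ which are reduced by $\K_0$, and put $\Lambda(W)=J^*WJ$. For $W\in\W$,
\begin{equation}\label{g3}
J^*W\pi(a)J=\Lambda(W)\rho(a),\qquad a\in\A.
\end{equation}
If $\Lambda(W)=0$, then $WJ\Hh$ is orthogonal to both $\K_0$ and $\Ll$, so $W=0$ by (\ref{f2}). Thus $\Lambda$ is injective and $\W$ is finite-dimensional. Moreover,
\begin{equation}\label{g4}
\C_m=\Lambda_m(M_m(\W)_+).
\end{equation}
The inclusion $\supseteq$ follows from (\ref{g3}). Let $Q\in\C_1$, scaled so that $I-Q\in\C_1$. By (\ref{f3}), the extensions of $Q\rho$ and $(I-Q)\rho$ add up to $J^*\pi(\cdot)J$. Hence the first is $J^*W\pi(\cdot)J$ for some $W\in\pi(\B)'_+$. Then $J^*W\K_0=0$. Since $\K_0$ is invariant, $W\K_0\perp\Ll$, and so $W\in\W$.

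The same proof works for $Q\in\C_m$, once we know that $I-\varepsilon Q\in\C_m$ for small $\varepsilon$. This holds because each diagonal entry $Q_{ii}$ lies in $\C_1$, and $m\bigoplus Q_{ii}-Q$ is a sum of conjugates of $Q$ by scalar diagonal unitaries.

Put $\E=\Lambda(\W)$. For $X\in M_m(\W)$, apply (\ref{g4}) to the positive matrix $\left[\begin{smallmatrix}XX^*&X\\X^*&I\end{smallmatrix}\right]$ and take the quotient form modulo the second copy of $\Hh^m$. This gives
\begin{equation}\label{g5}
\Lambda_m(XX^*)-\Lambda_m(X)\Lambda_m(X)^*\in\C_m.
\end{equation}
By polarization, $\E$ is a unital $*$-subalgebra of $\mathcal B(\Hh)$. We may therefore write
\[
\Hh=\bigoplus_j\mathbb C^{n_j}\otimes E_j,\qquad
\E=\bigoplus_jM_{n_j}\otimes I,\qquad
\W=\bigoplus_iM_{d_i}.
\]
Since $\Lambda:\W\to\E$ is bijective,
\begin{equation}\label{g6}
\sum_id_i^2=\sum_jn_j^2.
\end{equation}

We now count eigenvalues. A Hermitian functional on $M_m(\E)$ has the form $f(Q)=\sum_j\operatorname{Tr}(F_jQ_j)$, where $Q_j\in M_{mn_j}$ are the components of $Q$. Let $p_j(f)$ and $q_j(f)$ be the numbers of positive and of negative eigenvalues of $F_j$. Call $f$ extremal if $f=\omega\circ\Lambda_m^{-1}$ for a pure state $\omega$ of $M_m(\W)$.

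Suppose that $f$ is extremal and that the support $e$ of $\omega$ lies in the $i$th summand. If $eX=0$ and $G=\Lambda_m(X)$, then $f(GG^*)\le0$ by (\ref{g5}). These $G$ form a subspace of codimension $md_i$. On the other hand, the form $G\mapsto f(GG^*)$ is positive definite on a subspace of dimension $\sum_jp_j(f)mn_j$. Hence
\begin{equation}\label{g7}
\sum_jp_j(f)n_j\le d_i.
\end{equation}

Let $\Gamma_i:\E\to M_{d_i}$ be the components of $\Lambda^{-1}$. The functional
\[
f_i([Q_{st}])=d_i^{-1}\sum_{s,t}\Gamma_i(Q_{st})_{st}
\]
on $M_{d_i}(\E)$ is extremal. Put $p_{ij}=p_j(f_i)$ and $q_{ij}=q_j(f_i)$. Diagonalizing the density of $f_i$ gives $n_j\times d_i$ matrices $\alpha_{ijs}$ and $\beta_{ijs}$ such that
\begin{equation}\label{g8}
\Gamma_i(Q)=\sum_j\Big(\sum_{s=1}^{p_{ij}}\alpha_{ijs}^*Q_j\alpha_{ijs}
-\sum_{s=1}^{q_{ij}}\beta_{ijs}^*Q_j\beta_{ijs}\Big).
\end{equation}
Every column of $[p_{ij}]$ is nonzero, since otherwise the negative of a nonzero central projection of $\E$ would lie in $\C_1$. By (\ref{g7}),
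\[
\sum_id_i^2\ge\sum_i\Big(\sum_jp_{ij}n_j\Big)^2
\ge\sum_{i,j}p_{ij}^2n_j^2\ge\sum_jn_j^2.
\]
Equation (\ref{g6}) forces equality throughout. Thus $[p_{ij}]$ is a permutation matrix, and after relabeling, $p_{ij}=\delta_{ij}$ and $d_i=n_i$. In particular, by (\ref{g8}),
\begin{equation}\label{g9}
\sum_jp_j(f)\le1\quad\text{for every extremal }f.
\end{equation}

To count negative eigenvalues, consider the representation $\rho^\sharp(a^*)=\rho(a)^*$ of $\A^*$, with cones $\C_m^\sharp$. An invertible $Q$ lies in $\C_m$ exactly when $Q^{-1}\in\C_m^\sharp$. Since $\E$ is an algebra, $\C_1^\sharp$ also spans $\E$ and has $I$ as a relative interior point. So everything above applies to $\rho^\sharp$, with the same $\E$.

Let $f$ be extremal for $\rho$, with $e$ as before, and put $Q=\Lambda_m(I-e)$. By (\ref{g4}), any functional on $M_m(\E)$ which is nonnegative on $\C_m$ and vanishes at $Q$ is a nonnegative multiple of $f$. If $Q$ is singular, a vector state from $\ker Q$ is such a functional, so $f$ is positive.

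If $Q$ is invertible, then $Q^{-1}$ is a boundary point of $\C_m^\sharp$ in the self-adjoint part of $M_m(\E)$. So $g(Q^{-1})=0$ for some $g$ which is extremal for $\rho^\sharp$. For $G\in\C_m$ and $t\ge0$ we have $g((Q+tG)^{-1})\ge0$. Differentiating at $t=0$, we see that $G\mapsto-g(Q^{-1}GQ^{-1})$ is nonnegative on $\C_m$. This functional is nonzero and vanishes at $Q$, so it is a positive multiple of $f$. Thus
\begin{equation}\label{g10}
q_j(f)=p_j(g),\qquad p_j(f)=q_j(g)\qquad\text{for all }j.
\end{equation}
In both cases $\sum_jq_j(f)\le1$, by (\ref{g9}) for $\rho^\sharp$.

Consequently (\ref{g8}) reads $\Gamma_i(Q)=\alpha_i^*Q_i\alpha_i-\beta_i^*Q_{\sigma(i)}\beta_i$. Here $\sigma$ is a partially defined map on the indices, and the second term is omitted when $\sigma(i)$ is undefined. The same holds for $\rho^\sharp$ with a map $\sigma^\sharp$. Applying (\ref{g10}) to $f_i$ gives $\sigma^\sharp(\sigma(i))=i$, so $\sigma$ is injective. Since $\Gamma_i(I)=I$, the square matrix $\alpha_i$ is invertible and $T_i=\beta_i\alpha_i^{-1}$ is a strict contraction. We obtain
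\begin{equation}\label{g11}
\C_m=\{Q\in M_m(\E)_+:T_i^*Q_{\sigma(i)}T_i\le Q_i
\text{ for }i\in\operatorname{dom}\sigma\},
\end{equation}
where $T_i$ stands for $I_m\otimes T_i$.

These cones also come from an algebra of analytic functions. Let $E=\bigoplus E_j$, and let $A(\mathbb D)$ be the disc algebra. Define
\begin{equation}\label{g12}
\mathfrak T=\overline{\operatorname{alg}}
\Big\{\bigoplus_j\mathcal B(E_j),\ z\,\mathcal B(E_i,E_{\sigma(i)}):
i\in\operatorname{dom}\sigma\Big\}\subseteq A(\mathbb D)\otimes\mathcal B(E).
\end{equation}
Since $\sigma$ is injective, $T=\sum T_i$ is a strict contraction on $\bigoplus\mathbb C^{n_j}$. For $F=\sum z^nF_n\in\mathfrak T$, the operator $\sum T^n\otimes F_n$ leaves the subspace $\Hh\subseteq(\bigoplus\mathbb C^{n_j})\otimes E$ invariant. Denote its restriction by $\rho'(F)$.

If $Q\in\C_m$, then by (\ref{g11}) and the injectivity of $\sigma$, the operator $I_m\otimes T$ is a contraction for the form $\bigoplus Q_j$. The matrix-valued von Neumann inequality shows that $Q$ is admissible for $\rho'$.

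Conversely, let $Q\ge0$ be a form on $\Hh^m$ for which $\rho'$ is merely contractive. Then $Q$ is invariant under the unitaries of $\bigoplus\mathcal B(E_j)$, so $Q\in M_m(\E)$. Testing on $zx$, with $x\in\mathcal B(E_i,E_{\sigma(i)})$ of rank one and norm one, gives the inequalities in (\ref{g11}). Therefore
\begin{equation}\label{g13}
\rho'\text{ is contractive for }Q\quad\Longrightarrow\quad Q\in\C_m.
\end{equation}

Thus $\rho$ and $\rho'$ have the same admissible cones. By (\ref{g2}), the sets $\rho_k(\operatorname{Ball}M_k(\A))$ and $\rho'_k(\operatorname{Ball}M_k(\mathfrak T))$ have the same closure for every $k$. Hence $\rho(\A)=\rho'(\mathfrak T)$, and the induced isomorphism $\A/\ker\rho\to\mathfrak T/\ker\rho'$ is completely isometric. If $\rho$ was contractive for the original inner product of $\Hh$, then so is $\rho'$. By (\ref{g13}) that inner product is admissible, which means that $\rho$ is completely contractive.

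Every proper closed ideal of finite codimension is the kernel of some $\rho$, namely the left regular representation on the quotient. Also, if a representation has finite-dimensional range, then any finite set of vectors lies in a finite-dimensional invariant subspace. This proves our second theorem.

\begin{theorem}\label{t2}
Let $\A$ be a logmodular or Dirichlet subalgebra of a unital $C^*$-algebra. Every nonzero quotient of $\A$ by a closed ideal of finite codimension is completely isometrically isomorphic to a quotient of an algebra {\rm(\ref{g12})} with $\sigma$ injective. Every contractive representation of $\A$ with finite-dimensional range is completely contractive.
\end{theorem}

Theorem \ref{t2} contains the conclusion of \cite{Ju} on representations. It shows that a counterexample to the question in \cite{PR}, if there is one, must have infinite-dimensional range.

\begin{thebibliography}{99}

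\bibitem{arv1} W. B. Arveson, Analyticity in operator algebras, \emph{Amer. J. Math.} \textbf{89} (1967), 578--642.

\bibitem{arv2} W. B. Arveson, Subalgebras of $C^*$-algebras, \emph{Acta Math.} \textbf{123} (1969), 141--224.

\bibitem{BL1} D. P. Blecher and L. E. Labuschagne, Logmodularity and isometries of operator algebras, \emph{Trans. Amer. Math. Soc.} \textbf{355} (2003), 1621--1646.

\bibitem{BL2} D. P. Blecher and L. E. Labuschagne, On vector-valued characters for noncommutative function algebras, arXiv:1901.02516.

\bibitem{CLW} B. Cole, K. Lewis and J. Wermer, Pick conditions on a uniform algebra and von Neumann inequalities, \emph{J. Funct. Anal.} \textbf{107} (1992), 235--254.

\bibitem{Exel} R. Exel, Maximal subdiagonal algebras, \emph{Amer. J. Math.} \textbf{110} (1988), 775--782.

\bibitem{FS} C. Foia\c{s} and I. Suciu, On operator representation of logmodular algebras, \emph{Bull. Acad. Polon. Sci.} \textbf{16} (1968), 505--509.

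\bibitem{Hoffman} K. Hoffman, Analytic functions and logmodular Banach algebras, \emph{Acta Math.} \textbf{108} (1962), 271--317.

\bibitem{Ji} G. Ji, A counterexample to Arveson's finiteness question for subdiagonal algebras, arXiv:2611.17636.

\bibitem{Ju} K. Juschenko, A description of the logmodular subalgebras in the finite dimensional $C^*$-algebras, arXiv:1003.3123.

\bibitem{Paulsen} V. I. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{PR} V. I. Paulsen and M. Raghupathi, Representations of logmodular algebras, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 2627--2640.

\bibitem{Wermer} J. Wermer, Dirichlet algebras, \emph{Duke Math. J.} \textbf{27} (1960), 373--381.

\end{thebibliography}

\end{document}
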